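\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,booktabs,array,enumitem}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\mass}{\operatorname{mass}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\T}{\mathcal{T}}

\setlist{itemsep=3pt,topsep=5pt}
\title{Asymptotically Optimal Online Bottleneck Matching\\ via One-Octave Sweeps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2.5em}
\begin{abstract}
In the Online Bottleneck Matching problem, studied by Kalyanasundaram and Pruhs in \cite{kp93}, $m$ servers occupy known points of a metric space. Each arriving request must be matched at once, and permanently, to an unused server. The cost is the largest distance between a request and its server.

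The best deterministic competitive ratio has been known since the early 1990s to lie between roughly $m/\ln2\approx1.44m$ \cite{is92} and $2m-1$ \cite{kp93}. We determine the leading constant by giving a deterministic algorithm with ratio $m/\ln2+O(m^{2/3})$. The guarantee also holds when the $m$ locations have arbitrary capacities. The algorithm builds on an idea from Jeang's algorithm for the total-distance objective \cite{jeang26}: a request that is far from every server can afford a proportionally wide search of a minimum spanning tree. We use such requests to fill outlying servers early. A threshold that sweeps one octave of scales locates the tree edges at which this is possible, and the logarithmic length of the octave gives the constant $\ln 2$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

An allocation system is often judged by its worst-served customer. A parking service, for instance, may care less about the average walk than about sending one late driver across the city. To prevent this, it should keep a centrally located space free. It can do so only by sending some earlier driver to an outlying garage, and that assignment must itself be justified by the requests seen so far.

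Formally, let $(X,d)$ be a metric space with a known set $G\subseteq X$ of $m$ distinct garages, each with a positive integer capacity. Requests $x_1,\ldots,x_N\in X$ arrive in order, where $N$ is at most the total capacity. Before seeing $x_{t+1}$, the algorithm must irrevocably assign $x_t$ to a garage $y_t$ with a free space. Its cost is $\ALG=\max_t d(x_t,y_t)$. Online Bottleneck Matching is the case of unit capacities. Servers at a common point can be merged into one garage.

Let $\OPT$ be the least possible maximum distance over all assignments that respect the capacities. An algorithm is $\rho$-competitive if $\ALG\le\rho\OPT$ on every input. We seek the best such $\rho$ for deterministic algorithms, as a function of $m$ alone.

\subsection{Progress on the problem}

Kalyanasundaram and Pruhs~\cite{kp93} and Khuller, Mitchell, and Vazirani~\cite{kmv94} proved that $2m-1$ is the optimal deterministic ratio for online matching under the total-distance objective. The Permutation algorithm of~\cite{kp93} also achieves $2m-1$ under the bottleneck objective, but no matching lower bound was found. Idury and Sch\"affer~\cite{is92} gave a lower bound of approximately $m/\ln2$. Accounts of the problem appear in the survey~\cite{kp98} and in the work of Anthony and Chung~\cite{ac14}. To our knowledge, neither leading constant has been improved since for general metrics.

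We prove that the lower bound has the correct leading constant. Thus the optimal ratio is $(1/\ln2+o(1))m$, with or without capacities, and the bottleneck objective admits a strictly smaller ratio than the total-distance objective for large $m$.

\begin{center}
\small
\begin{tabular}{@{}p{0.6\textwidth}l@{}}
\toprule
Deterministic result for the bottleneck objective & Competitive ratio \\
\midrule
Kalyanasundaram--Pruhs, upper bound~\cite{kp93} & $2m-1$ \\
Idury--Sch\"affer, lower bound~\cite{is92} & $m/\ln2-O(1)$ \\
This paper, upper bound for arbitrary capacities & $m/\ln2+O(m^{2/3})$ \\
\bottomrule
\end{tabular}
\end{center}
The result is asymptotic, and the constant in the error term is not optimized. We do not determine the second-order term or the randomized ratio.

Section~\ref{sec:overview} describes the ideas informally. The algorithm is defined in Section~\ref{sec:description} and analyzed in Section~\ref{sec:analysis}, which also includes a short proof of the known lower bound.

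\subsection{Related work}

With capacities and the total-distance objective, the problem is called Online Transportation. Harada and Itoh~\cite{hi25} gave the first deterministic ratio linear in $m$. Further work includes that of Arndt, Moseley, Pruhs, and Uetz~\cite{ampu26}, Seth, Das, and Raghvendra~\cite{sdr26}, and Jeang~\cite{jeang26}. These guarantees concern a sum of distances and do not give comparable bounds on the largest one.

Our starting point is~\cite{jeang26}. There, the initial search scale of a request is a multiple of its distance to the nearest garage, and spanning-tree edges are charged by averaging over the phase of a doubling sequence of scales. We adapt both ideas. We also compare request counts with capacities inside threshold components of a minimum spanning tree, as in~\cite{ampu26,jeang26}. Unlike those algorithms, ours has no evictions and may pass over a nearby free garage in favor of a distant one. The partition of a tree into small parts with at most two boundary vertices is a standard device in the spirit of Frederickson~\cite{f85}.

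Anthony and Chung studied the bottleneck objective with additional servers~\cite{ac14} and with the option to reject requests~\cite{ac16}. Our algorithm receives neither advantage.

\section{Proof Overview}
\label{sec:overview}

Suppose the offline optimum is $\lambda$. Join two garages when their distance is at most $2\lambda$. Keeping every request inside its own connected component is always feasible and costs at most about $2m\lambda$. To reach a target ratio $R\approx m/\ln2$, we must do something more only for a component whose diameter is at least about $R\lambda$. In such a component, the danger is that all remaining spaces lie at one end while a request arrives at the other.

\subsection{Why a wide gap helps: a forwarding argument}

Consider a set $Y$ of garages at one end of the component, separated from the rest by a gap of width $w$. Suppose the optimum will never exceed $\Lambda$, and suppose that
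\begin{equation}
 w>\Lambda+\operatorname{diam}(Y)/R.
 \label{eq:informal}
\end{equation}
Take a request that the optimum might assign to $Y$, but whose nearest garage is outside $Y$. Its distance from that garage is at least $w-\Lambda$. The request therefore proves that the optimum exceeds $\operatorname{diam}(Y)/R$, and we can afford to send it anywhere in $Y$.

Accordingly, requests that might use $Y$ try $Y$ first and are forwarded across the gap only when $Y$ is full. The optimum must send at least as many requests across the gap as we forward. The remaining garages thus face a feasible instance, and they never need to send a request to $Y$. In effect, one dangerous end has been removed.

Such a gap must exist. Walk along the component from one end, and let $p$ be the distance covered divided by $R$. An edge violating~\eqref{eq:informal} multiplies the threshold $\Lambda+p$ by at most $1+1/R$. Crossing the component takes this threshold from $\Lambda$ to $2\Lambda$. That requires about $R\ln2$ edges, and there are fewer than $m$.

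\subsection{Terminology: cells, gates, and tails}

\begin{description}[style=nextline,leftmargin=0pt,labelwidth=0pt,labelsep=0pt]
 \item[Cell.] We cut a minimum spanning tree into cells of two kinds, \emph{bodies} and \emph{links}. A link is a small cell with a gap on each side. Bodies and links are the nodes and edges of a smaller tree.
 \item[Length and mass.] Each node and edge of that tree has a length, used to bound distances, and a mass, used to count garages. Both are measured in units of $R$. The total mass is slightly below $\ln2$.
 \item[Gate.] A gate is a link whose gaps satisfy a version of~\eqref{eq:informal}. Its \emph{activation scale} is the value of the optimum above which its whole outer side is within reach.
 \item[Tail.] After the outer side is removed, the gate remains as a tail. Its \emph{height} bounds how far away a request forwarded through it may have arrived.
\end{description}

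\subsection{Algorithm overview and the main proof ideas}

The algorithm does not know the final optimum, so it must prepare for every scale at which a component is too long. Preprocessing proceeds as follows.
\begin{enumerate}[label=\arabic*.]
 \item \textbf{Simplify the metric.} Build the tree of cells. Cycles are absorbed into parts that have enough garages to pay for their diameter.
 \item \textbf{Find the largest unsafe scale.} Above this scale, any free space in the request's component will do.
 \item \textbf{Remove both ends.} Find one gate from each end of a longest path, and recurse on the three resulting parts.
\end{enumerate}

The main difficulty is that tails accumulate. A tail of height $h$ uses up part of the octave, since the next sweep starts at $\Lambda+h$ instead of $\Lambda$. We prove that the mass already removed is at least roughly $\ln(1+h/\Lambda)$, which is exactly what the sweep has lost. This bound must survive when the scale decreases from $\Lambda$ to $\lambda$. It does so because the real part of the path must then shrink, and the released mass covers the change by the trapezoid estimate for $\ln(\Lambda/\lambda)$.

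\section{Algorithm Description}
\label{sec:description}

Let $\lambda_t$ be the optimal bottleneck cost for $x_1,\ldots,x_t$. This number can be computed when $x_t$ arrives, and $\lambda_1\le\cdots\le\lambda_N=\OPT$. A \emph{$\lambda$-component} is a connected component of the graph on $G$ that joins garages at distance at most $2\lambda$. The garages within distance $\lambda_t$ of $x_t$ lie in a single $\lambda_t$-component. The \emph{component rule} assigns $x_t$ to any free garage of that component. All arbitrary choices are made by a fixed deterministic rule.

Set
\begin{equation}
 K=\lceil m^{1/3}\rceil,\qquad \kappa=\frac{2K}{m},\qquad \Delta=\sqrt\kappa .
 \label{eq:parameters}
\end{equation}
If $\Delta>1/100$, use the component rule throughout. This affects only finitely many values of $m$. Otherwise, define
\begin{equation}
 R=\frac{m+6m/K}{\ln2-40\Delta}>\frac{m}{\ln 2}.
 \label{eq:R}
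\end{equation}
Call $\lambda>0$ \emph{critical} if some $\lambda$-component has diameter at least $(R+4K)\lambda$. If no scale is critical, again use the component rule throughout. Otherwise a largest critical scale exists, because the maximum component diameter is bounded and nondecreasing in $\lambda$. Rescale the metric so that this scale is $1$, and let $C$ be a $1$-component of diameter at least $R+4K$. Note that $|C|>R/2>m/2$.

\subsection{The spanning tree and the tree of cells}
\label{sec:cells}

Let $T$ be a minimum spanning tree of $C$. Let $\Gamma$ be the graph on $C$ that joins garages at distance at most $2$; it contains $T$. A \emph{block} is a maximal $2$-connected subgraph or a bridge of $\Gamma$, and $|B|$ is the number of vertices of a block $B$.

Root $T$. While possible, mark a deepest vertex whose remaining subtree has at least $K$ vertices, and discard that subtree. This marks between $1$ and $m/K$ vertices. Let $S$ be the smallest subtree of $T$ containing them, and let $U$ consist of the marked vertices and the vertices of degree at least three in $S$. Then $|U|\le2m/K$, and every component of $T-U$ has fewer than $K$ vertices. The vertices of $U$ divide $S$ into $|U|-1$ paths, called \emph{segments}.

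A block is \emph{terminal} if it contains the first or last edge of some segment. Any other block containing an edge of a segment $\sigma$ is an \emph{inner block} of $\sigma$. Give each such block a score equal to the length of its longest edge on $\sigma$. Define
\[
 n_\sigma=1+\sum_{B\text{ inner block of }\sigma}(|B|-1),\qquad
 w_\sigma=\max\{1,\ \text{the second largest score}\},
\]
where scores are counted with multiplicity and $w_\sigma=1$ if there are fewer than two inner blocks.

For every segment with $w_\sigma>1$, delete from $T$ two edges of $\sigma$ that have length at least $w_\sigma$ and lie in different inner blocks. The resulting components are the \emph{cells}. The cell between the two deleted edges of a segment is a \emph{link}. Every other cell is a \emph{body} and contains a vertex of $U$. Let $\T$ be the tree whose nodes are the bodies and whose edges are the links.

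The edge $e$ arising from segment $\sigma$ has \emph{gap} $w_e=w_\sigma\in(1,2]$ and \emph{mass} $n_\sigma/R$. A node $v$ has gap $1$ and mass
\[
 \frac1R\Biggl(\ \sum_{\text{terminal blocks }B\subseteq v}|B|\ +\sum_{\text{segments }\sigma\subseteq v}n_\sigma\Biggr).
\]
The \emph{length} of a node or edge is its gap times its mass. The length $|\pi|$ of a path in $\T$ is the sum over all its edges and nodes, including its end nodes. Let $M$ be the total mass of $\T$.

\subsection{Tasks and gates}
\label{sec:tasks}

A \emph{region} is a subtree $Q$ of $\T$ together with a set of \emph{tails}. A tail is an edge $e$ with exactly one end in $Q$, and it carries a \emph{height} $h_e$. A subtree of $Q$ inherits the tails that end in it. Write $G(Q)$ for the set of garages in the nodes, edges, and tails of $Q$. Tails do not count toward the mass or total length of a region.

The \emph{span} of $Q$ is the largest of the following numbers:
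\begin{itemize}
 \item $|\pi|$, for a path $\pi$ in $Q$;
 \item $h_e+|\pi|$, for a tail $e$ and a path $\pi$ in $Q$ starting at the end of $e$.
\end{itemize}
For $\lambda\ge1/2$, delete all edges and tails of $Q$ with gap greater than $2\lambda$. The remaining connected regions are the \emph{$\lambda$-pieces} of $Q$.

A \emph{task} is a pair $(Q,\Lambda)$ of a region and a scale. The root task is $(\T,2)$, with no tails. A scale $\lambda\in[1/2,\Lambda]$ is \emph{unsafe} for a task if some $\lambda$-piece has span at least $\lambda$. A task without unsafe scales is a leaf. Otherwise, let $\Lambda^*$ be its largest unsafe scale. Each $\Lambda^*$-piece $P$ of span less than $\Lambda^*$ gives a child task $(P,\Lambda^*)$. For every other $\Lambda^*$-piece $P$, we call $(P,\Lambda^*)$ an \emph{event} and create three children as follows.

Consider an event $(P,\Lambda)$. Let $h$ be the largest height of a tail of $P$, or $0$ if it has none. Fix a longest path $\Pi$ in $P$, drawn from left to right. For an edge $e$ of $\Pi$, let $Y_e$ be the component of $P-e$ on its left, let $W_e$ be the total length of $Y_e$, and let $p_e$ be the length of the part of $\Pi$ in $Y_e$. Put $\mu_e=h+W_e+4\kappa$. We call $e$ a \emph{left gate} if
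\begin{equation}
 p_e\ge\Delta\qquad\text{and}\qquad w_e>\Lambda+\mu_e .
 \label{eq:gate}
\end{equation}
Right gates are defined symmetrically.

Select the leftmost left gate and the rightmost right gate. Lemma~\ref{lem:gates} proves that both exist and that the former is strictly to the left of the latter. For either selected gate $e$, the symbols $Y_e,W_e,p_e,\mu_e$ refer to its outer side. Create the child task $(Y_e,\mu_e)$ for each of the two gates, and the child task $(H,\Lambda)$, where $H$ is the component between them.

The two gates become additional tails of $H$. The height $h_e$ of a new tail is the length of $e$ plus the largest number in the definition of the span of $Y_e$ whose path ends at the outer end of $e$. In particular, the three sets $G(\cdot)$ of the children partition $G(P)$, and the links of both gates belong to $G(H)$.

\subsection{The online assignments}
\label{sec:online}

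If $\lambda_t>1$, or if the garage nearest to $x_t$ is outside $C$, use the component rule. Otherwise, pass $x_t$ to the root task. On its way down, a request may be \emph{forwarded} through gates.

The \emph{$\lambda$-options} of a request in a task $(Q,\Lambda)$ are the garages of $G(Q)$ within distance $\lambda$ of it, provided it has not been forwarded. If it has been forwarded, its options at every scale are the garages in the link of the last gate through which it was forwarded.

The \emph{$\lambda$-zones} of the task partition $G(Q)$. For $\lambda\ge1/2$, they are the sets $G(P)$ for the $\lambda$-pieces $P$, together with each link of a deleted edge or tail. For $\lambda<1/2$, they are the $\lambda$-components in $G(Q)$, except that each link is a single zone when $\lambda\ge\kappa$. The \emph{zone rule} assigns $x_t$ to any free garage in the $\lambda_t$-zone containing its $\lambda_t$-options.

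A task handles $x_t$ by these rules.
\begin{enumerate}[label=\arabic*.]
 \item If the task is a leaf or $\lambda_t>\Lambda^*$, use the zone rule.
 \item Otherwise, find the $\Lambda^*$-zone containing the $\lambda_t$-options. If it is a single link, use the zone rule. If it is $G(P)$ and $(P,\Lambda^*)$ is not an event, pass the request to that child.
 \item Suppose the zone belongs to an event $(P,\Lambda^*)$. A request that has not been forwarded is \emph{outer} for a selected gate $e$ if it is within distance $\min\{\Lambda^*,1\}$ of $G(Y_e)$. A forwarded request is outer for $e$ if its last gate is a tail of $Y_e$.
 \begin{enumerate}[label=(\alph*)]
  \item If $x_t$ is outer for neither gate, pass it to $(H,\Lambda^*)$.
  \item If it is outer for $e$ and $\lambda_t\le\mu_e$, pass it to $(Y_e,\mu_e)$.
  \item If it is outer for $e$ and $\lambda_t>\mu_e$, assign it to any free garage in $G(Y_e)$. If there is none, forward it through $e$ to $(H,\Lambda^*)$.
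 \end{enumerate}
\end{enumerate}

\section{Algorithm Analysis}
\label{sec:analysis}

After stating the guarantee, we establish the geometry of the cells. We then prove feasibility and the cost bound, assuming that the gates exist. Their existence is proved in Sections~\ref{sec:sweep} and~\ref{sec:existence}, using only the preprocessing.

\subsection{Constants and the main guarantee}

Let $\rho=2m-1$ if $\Delta>1/100$, and let $\rho=R+8K+2$ otherwise. Both $m/K$ and $m\Delta$ are $O(m^{2/3})$, so
\[
 \rho=\frac{m}{\ln2}+O(m^{2/3}).
\]

\begin{theorem}\label{thm:main}
On every metric space with $m$ garages of arbitrary capacities, the algorithm of Section~\ref{sec:description} satisfies $\ALG\le\rho\OPT$. No deterministic algorithm has ratio less than $m/\ln2-1/2$, even for unit capacities on the line. Hence the optimal deterministic ratio is $m/\ln2+O(m^{2/3})$, with or without capacities.
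\end{theorem}

We will use the following \emph{counting principle}. Suppose garages are partitioned into parts, each request has a designated part, and some assignment sends all requests so far to their parts within the capacities. If the algorithm has kept each earlier request in its part, then the part of the newest request has a free space.

For example, components only merge as $\lambda_t$ increases, so the component rule is feasible when used throughout. It costs at most $\lambda_t$ plus the component diameter, which is at most $(2m-1)\lambda_t$. If no scale is critical, it costs at most $(R+4K+1)\lambda_t$. Until Section~\ref{sec:completion}, assume that $\Delta\le1/100$ and that the largest critical scale is $1$.

\subsection{Properties of the preprocessing}

Say that a garage \emph{lies at} a node $v$ of $\T$ if it belongs to $v$ or to an edge incident with $v$.

\begin{lemma}[Geometry of the cells]\label{lem:cells}
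The following statements hold.
\begin{enumerate}[label=(\alph*)]
 \item Each edge of $\T$ has length at most $\kappa$, each link has diameter at most $2K$, and $M\le\ln2-40\Delta$.
 \item If $s,s'$ lie at the ends of a path $\pi$ in $\T$, then $d(s,s')\le R|\pi|+4K$. In particular, $\T$ has a path of length at least $1$.
 \item If $s,s'$ belong to different cells and $d(s,s')\le2$, then these cells are a link $e$ and a body incident with $e$, and $d(s,s')\ge w_e$.
 \item For $0<\lambda<1/2$, every $\lambda$-component in $C$ has diameter less than $R\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every simple path of $\Gamma$ between two vertices of a block stays in that block. Thus $T$ induces a spanning tree of each block, a path of $T$ meets a block in a subpath, and $\sum_B(|B|-1)=|C|-1$. Also, a block $B$ has diameter at most $|B|$. This is clear for a bridge. In any other block, two vertices lie on a common cycle with at most $|B|$ edges of length at most $2$, and we may use its shorter arc.

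Suppose a block contains an edge of a segment $\sigma$ and a vertex of $U$. It contains the tree path between them, and therefore the first or last edge of $\sigma$. Consequently, terminal blocks cover a prefix and a suffix of $\sigma$, and inner blocks cover the remaining middle subpath. An inner block avoids $U$, so it lies in the component of $T-U$ containing the interior of $\sigma$. Different segments have their interiors in different components of $T-U$. Hence a block is inner for at most one segment, and $n_\sigma\le K$. A terminal block contains no deleted edge and lies within one body.

(a) An edge of $\T$ has length at most $2K/R\le\kappa$. A link lies in one component of $T-U$, so its diameter is at most $2K$. There are at most $2m/K$ segments and $4m/K$ terminal blocks. Therefore
\[
 RM\le\sum_B(|B|-1)+\frac{6m}{K}\le m+\frac{6m}{K},
\]
and~\eqref{eq:R} gives the bound on $M$.

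(b) First consider the middle subpath of a segment $\sigma$. Crossing an inner block $B_0$ of largest score costs at most $|B_0|$. In every other inner block $B$, the segment has at most $|B|-1$ edges, each of length at most $w_\sigma$. Since $w_\sigma\ge1$, the ends of the middle subpath are within distance $w_\sigma n_\sigma$.

The tree path between two vertices of $U$ is a union of segments. It consists of their middle subpaths and at most one subpath in each terminal block. Each of these is accounted for in the length of the corresponding path of $\T$. Thus vertices of $U$ in the two end nodes of $\pi$ are within distance $R|\pi|$. A garage lying at $v$ is joined to $U\cap v$ by a tree path whose vertices, except the last, are in one component of $T-U$. This path has length at most $2K$, which proves the inequality. The last assertion follows because $C$ has diameter at least $R+4K$.

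(c) The edge $ss'$ of $\Gamma$ and the tree path from $s$ to $s'$ lie in one block. The path contains a deleted edge, so the block is inner and contains no other deleted edge. Hence the two cells are adjacent. By minimality of $T$, the distance $d(s,s')$ is at least the length of that deleted edge, which is at least $w_e$.

(d) A $\lambda$-component is a subtree of $T$ with edges of length at most $2\lambda<1$. If its diameter is at least $R\lambda$, it has $k\ge R/2$ edges. The total length of $T$ is at least $R$, so
\[
 R\le k+2(m-k)\le2m-R/2.
\]
This gives $R\le4m/3$, contradicting $R>m/\ln2$.
\end{proof}

\begin{lemma}[Spans and heights]\label{lem:spans}
Every task $(Q,\Lambda)$ has span at most $\Lambda$, and its largest unsafe scale exists unless it is a leaf. Every event $(P,\Lambda)$ has span exactly $\Lambda$, with $1/2\le\Lambda\le2$. A gate $e$ selected at such an event satisfies
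\begin{equation}
 h_e\le h+p_e+\kappa\le\mu_e-3\kappa,\qquad \mu_e<\Lambda .
 \label{eq:height}
\end{equation}
The recursion is finite.
\end{lemma}
\begin{proof}
The root has span at most $2M<2$. Consider a task satisfying the span bound. The largest span of a $\lambda$-piece is nondecreasing in $\lambda$, so the supremum of its unsafe scales is unsafe. If $\Lambda^*=\Lambda$, every $\Lambda^*$-piece has span at most $\Lambda^*$. If $\Lambda^*<\Lambda$, the pieces are unchanged at slightly larger scales, which are safe, and the same conclusion follows.

Now consider an event $(P,\Lambda)$. Each number in the definition of the span of $H$ also occurs in the definition of the span of $P$, so $H$ has span at most $\Lambda$. The span of $Y_e$ is at most $h+W_e<\mu_e$. Since $\Pi$ is a longest path, every path in $Y_e$ ending at the outer end of $e$ has length at most $p_e$. This gives $h_e\le h+p_e+\kappa$, and $p_e\le W_e$ gives the next inequality. Moreover, $\Lambda+\mu_e<w_e\le2\Lambda$. Finally, every child has fewer nodes than its parent.
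\end{proof}

\subsection{Feasibility and cost}

\begin{lemma}[Feasibility]\label{lem:feasible}
The algorithm assigns every request to a garage with a free space.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cells}(c), the zones are well defined and only merge as $\lambda$ increases. For $\lambda\le1$, the $\lambda$-options of a request that has not been forwarded lie in one $\lambda$-zone. The same holds for a forwarded request from its arrival onward, because it arrives at a scale greater than $\kappa$. The options of a request only grow with $\lambda$.

Call the input to a task $(Q,\Lambda)$ \emph{valid} if, whenever it receives a request $x_t$, we have $\lambda_t\le\min\{\Lambda,1\}$ and all requests received so far can be assigned to their $\lambda_t$-options within the capacities. The rules ensure that no other request is assigned to $G(Q)$ before the task has received its last request. We prove, by induction from the leaves, that a task with valid input assigns all its requests within $G(Q)$.

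For a leaf, apply the counting principle to the $\lambda_t$-zones. For any other task, first consider the period in which $\lambda_t\le\Lambda^*$. Each request has its options in one $\Lambda^*$-zone, so validity holds separately in each such zone. The counting principle handles single links, and induction handles pieces that are not events.

Consider an event $(P,\Lambda^*)$ and a selected gate $e$. By Lemma~\ref{lem:cells}(c), the only garages of $G(P)\setminus G(Y_e)$ within distance $2$ of $G(Y_e)$ belong to the link $e$. In particular, no request is outer for both gates. Suppose a request outer for $e$ has a $\lambda_t$-option outside $G(Y_e)$. It has not been forwarded, and this option is within distance $\lambda_t+\min\{\Lambda^*,1\}\le2$ of $G(Y_e)$. Hence the option belongs to the link $e$, and $w_e\le\lambda_t+\Lambda^*$. By~\eqref{eq:gate}, this forces $\lambda_t>\mu_e$.

Thus, while $\lambda_t\le\mu_e$, all options of the outer requests lie in $G(Y_e)$. The input to $(Y_e,\mu_e)$ is valid, and induction applies to it.

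To check the input to $H$, fix an assignment witnessing validity for $P$ at time $t$. Requests outer for neither gate are assigned within $G(H)$. Suppose $j>0$ requests have been forwarded through $e$. Then $G(Y_e)$ is full of requests outer for $e$, so the number of these outer requests exceeds its total capacity by $j$. The witness must assign at least $j$ of them outside $G(Y_e)$, and hence to the link $e$. Give those spaces to the forwarded requests. Doing this for both gates proves that the input to $H$ is valid.

Every request received during this first period therefore stays in its $\Lambda^*$-zone. Once $\lambda_t>\Lambda^*$, the counting principle applies to the $\lambda_t$-zones. This completes the induction.

The root has valid input, since an optimal assignment for a prefix with $\lambda_t\le1$ keeps each request in the $1$-component of its nearest garage. The root keeps its requests in $C$. Thus the counting principle also justifies every use of the component rule.
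\end{proof}

\begin{lemma}[Cost]\label{lem:cost}
Every assignment satisfies $d(x_t,y_t)\le(R+8K+2)\lambda_t$.
\end{lemma}
\begin{proof}
Suppose first that the component rule is used. If $\lambda_t>1$, the component has diameter less than $(R+4K)\lambda_t$. Otherwise it is outside $C$, has fewer than $m/2$ garages, and has diameter at most $m\lambda_t$. Both cases satisfy the bound.

When a request is first forwarded, through a gate $e$, it is within distance $1$ of a garage lying at some node of $Y_e$. Call that node its \emph{origin}. By the definition of heights and induction, whenever the request is forwarded through a gate $e'$, the path from its origin up to and including $e'$ has length at most $h_{e'}$. We will also use $3R\kappa\ge6K\ge4K+1$.

If rule 3(c) assigns the request to $G(Y_e)$, Lemma~\ref{lem:cells}(b) gives
\[
 d(x_t,y_t)\le1+R(h+W_e)+4K\le R\mu_e<R\lambda_t,
\]
whether or not it was previously forwarded.

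It remains to consider the zone rule. There are three kinds of zone.
\begin{itemize}
 \item The zone is $G(P)$ for a $\lambda_t$-piece $P$. Here $\lambda_t\ge1/2$ is safe, so $P$ has span less than $\lambda_t$. For either kind of request, Lemma~\ref{lem:cells}(b) bounds the cost by $1+R\lambda_t+4K\le(R+8K+2)\lambda_t$.
 \item The zone is a link $e$ and $\lambda_t\ge\kappa$. A request that has not been forwarded pays at most $\lambda_t+2K\le(R+1)\lambda_t$. A forwarded request came through $e$, so $\lambda_t>\mu_e$. By~\eqref{eq:height}, it pays at most $1+Rh_e+4K\le R\mu_e<R\lambda_t$.
 \item The zone is any other $\lambda_t$-component, with $\lambda_t<1/2$. The request has not been forwarded. It pays at most $(R+1)\lambda_t$ by Lemma~\ref{lem:cells}(d), and it pays zero if $\lambda_t=0$.\qedhere
\end{itemize}
\end{proof}

\subsection{The mass of a sweep}
\label{sec:sweep}

Since all gaps lie in $[1,2]$, we use a logarithm whose slope is restricted to $[1/2,1]$. For $t>0$, define
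\[
 \varphi(t)=\frac1{\min\{2,\max\{1,t\}\}},\qquad \Phi(t)=\int_1^t\varphi(u)\,du .
\]
The function $\varphi$ is nonincreasing and $1$-Lipschitz. We have $\Phi(t)=t-1$ for $t\le1$, $\Phi(t)=\ln t$ on $[1,2]$, and $\Phi(t)\ge\ln t$ everywhere. For $0<a\le b$ and $s\ge0$,
\begin{equation}
 \Phi(b+s)-\Phi(a+s)\ge\Phi(b)-\Phi(a)-s/2,
 \label{eq:shift}
\end{equation}
because $\Phi(b+s)-\Phi(b)\ge s/2$ and $\Phi(a+s)-\Phi(a)\le s$.

Fix an event $(P,\Lambda)$ and write $A=\Lambda+h$. Since its span is $\Lambda$,
\begin{equation}
 |\Pi|\ge\Lambda-h .
 \label{eq:long}
\end{equation}
Identify $\Pi$ with the interval $[0,|\Pi|]$, in which each node and edge occupies a subinterval of its own length. Spread its mass uniformly over that subinterval. The resulting density is the reciprocal of the gap. It is at least $1/2$, and also at least $1/(2\Lambda)$ because $P$ is a $\Lambda$-piece.

\begin{lemma}[Sweep bound]\label{lem:sweep}
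Let $(Y,p)$ be either $(P,|\Pi|)$ or $(Y_e,p_e)$ for an edge $e$ of $\Pi$. Suppose no edge of $Y$ is a left gate. If $p\ge\Delta$, then
\begin{equation}
 \mass(Y)\ge\frac{\Delta}{2\Lambda}+\Phi(A+p)-\Phi(A+\Delta)-3\kappa .
 \label{eq:sweep}
\end{equation}
For every $p\ge0$,
\begin{equation}
 \mass(Y)\ge\Phi(A+p)-\Phi(A)-\Delta-3\kappa .
 \label{eq:sweepweak}
\end{equation}
The symmetric statements hold from the right.
\end{lemma}
\begin{proof}
Assume $p\ge\Delta$. Let $z$ be the total length of the part of $Y$ off $\Pi$. That part has mass at least $z/2$. The interval $[0,\Delta]$ has mass at least $\Delta/(2\Lambda)$.

Consider a point $y\in(\Delta+\kappa,p)$. If it lies in an edge $f$, then $\Delta\le p_f\le y$ and $W_f\le y+z$. Since $f$ is not a left gate, $w_f\le A+y+z+4\kappa$. Also $w_f\le2$, so the density at $y$ is at least $\varphi(A+y+z+4\kappa)$. The same bound holds inside a node, where the density is $1$. Omitting $[\Delta,\Delta+\kappa]$ loses at most $\kappa$ from the integral, and hence
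\[
 \mass(Y)\ge\frac{\Delta}{2\Lambda}+\frac z2-\kappa+\int_\Delta^p\varphi(A+y+z+4\kappa)\,dy .
\]
Applying~\eqref{eq:shift} with $s=z+4\kappa$ proves~\eqref{eq:sweep}. Since $\varphi\le1$, inequality~\eqref{eq:sweepweak} follows when $p\ge\Delta$ and is trivial when $p<\Delta$.
\end{proof}

\subsection{Existence of the gates}
\label{sec:existence}

Write $\out(P)=M-\mass(P)$ for the mass outside a region.

\begin{lemma}[Removed mass and gates]\label{lem:gates}
Every event $(P,\Lambda)$, with largest tail height $h$, satisfies
\begin{equation}
 \out(P)\ge\Phi(\Lambda+h)-\ln\Lambda-12\Delta\bigl(\out(P)+2-\Lambda\bigr).
 \label{eq:invariant}
\end{equation}
It has a left gate and a right gate, and its leftmost left gate is strictly to the left of its rightmost right gate.
\end{lemma}
\begin{proof}
We use induction down the recursion, in three steps.

\medskip\noindent\emph{Step 1: inequality~\eqref{eq:invariant} implies that the gates exist.}
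Suppose there is no left gate. Apply~\eqref{eq:sweepweak} to all of $P$. Suppose instead that $e$ is the leftmost left gate and that no right gate lies strictly to its right. Apply~\eqref{eq:sweepweak} to both components of $P-e$. Their portions of $\Pi$ have total length at least $|\Pi|-\kappa$, and $p\mapsto\Phi(A+p)-\Phi(A)$ is subadditive by concavity. In either case, using~\eqref{eq:long},
\[
 \mass(P)\ge\Phi(A+|\Pi|)-\Phi(A)-2\Delta-7\kappa\ge\Phi(2\Lambda)-\Phi(A)-9\Delta .
\]
Add~\eqref{eq:invariant} and use $\out(P)+2-\Lambda\le5/2$. We obtain
\[
 M\ge\Phi(2\Lambda)-\ln\Lambda-39\Delta\ge\ln2-39\Delta,
\]
contradicting Lemma~\ref{lem:cells}(a).

\medskip\noindent\emph{Step 2: events without tails.}
Here $h=0$. If $\Lambda\ge1$, then $\Phi(\Lambda)-\ln\Lambda=0$, and there is nothing to prove. Otherwise, take a path of $\T$ of length at least $1$. It meets $P$ in a path of length at most $\Lambda$, if at all. Consequently,
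\[
 \out(P)\ge\frac{1-\Lambda}{2}\ge\Lambda-1-\ln\Lambda=\Phi(\Lambda)-\ln\Lambda .
\]
The second inequality holds at $\Lambda=1/2$ and $\Lambda=1$, and between them by convexity.

\medskip\noindent\emph{Step 3: events with tails.}
Let $(P',\lambda)$ be an event whose highest tail is $e$, of height $h'$. Let $(P,\Lambda)$ be the earlier event at which $e$ was selected. We use $h,A,\Pi,H$ for that earlier event, which satisfies both claims by induction. Then $P'\subseteq H$ and $1/2\le\lambda\le\Lambda$. By symmetry, assume $e$ was its left gate. Put
\[
 Y=Y_e,\qquad p=p_e,\qquad \hat h=h+p+\kappa,\qquad
 \delta=\Lambda-\lambda,\qquad s=\hat h-h'.
\]
We have $\delta\ge0$, and $s\ge0$ by~\eqref{eq:height}. Since $e$ is a tail of a $\lambda$-piece, \eqref{eq:gate} gives $\Lambda+\hat h<w_e\le2\lambda$. Therefore the number $b=\varphi(\Lambda+\hat h)$ satisfies
\begin{equation}
 \frac1{2\Lambda}\le\frac1{2\lambda}\le b\le\frac1\Lambda .
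 \label{eq:b}
\end{equation}

We identify two disjoint parts of $P$ that are outside $P'$. The first is $Y$. It contains no left gate and $p\ge\Delta$, so~\eqref{eq:sweep} gives
\begin{equation}
 \mass(Y)\ge\frac{\Delta}{2\Lambda}+\Phi(\Lambda+\hat h)-\Phi(A+\Delta)-4\kappa .
 \label{eq:massY}
\end{equation}

The second is the portion $F$ of $\Pi$ that is to the right of $e$ and outside $P'$. By~\eqref{eq:long}, the whole portion to the right of $e$ has length at least $\Lambda-\hat h$. Its intersection with $P'$ is a path starting at the end of $e$. This path has length at most $\lambda-h'$, because $P'$ has span $\lambda$. Thus $F$ has length at least $\delta-s$. It also contains the part of $\Pi$ beyond the selected right gate, which has length at least $\Delta$. Hence
\begin{equation}
 \mass(F)\ge\frac{\max\{\Delta,\delta-s\}}{2\Lambda}.
 \label{eq:massF}
\end{equation}

Because $\varphi$ is nonincreasing and $1$-Lipschitz,
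\[
 \Phi(\Lambda+\hat h)-\Phi(\lambda+h')\ge b(\delta+s),\qquad
 \Phi(A+\Delta)-\Phi(A)\le\Delta(b+p+\kappa).
\]
Substitute these into~\eqref{eq:massY} and add~\eqref{eq:massF}. Using $bs\ge s/(2\Lambda)$, we obtain
\begin{equation}
 \mass(Y)+\mass(F)\ge\Phi(\lambda+h')-\Phi(A)+J-\Delta(p+\kappa)-4\kappa,
 \label{eq:combined}
\end{equation}
where
\[
 J=\frac{\Delta+\max\{\Delta,\delta\}}{2\Lambda}+b(\delta-\Delta).
\]

We next compare $J$ with $\ln(\Lambda/\lambda)$. If $\delta\ge\Delta$, the bound $b\ge1/(2\lambda)$ in~\eqref{eq:b} gives
\[
 J\ge\frac{\Delta+\delta}{2\Lambda}+\frac{\delta-\Delta}{2\lambda}
 =\frac\delta{2\Lambda}+\frac\delta{2\lambda}-\frac{\Delta\delta}{2\lambda\Lambda}.
\]
If $\delta<\Delta$, the bound $b\le1/\Lambda$ gives
\[
 J\ge\frac\delta\Lambda
 =\frac\delta{2\Lambda}+\frac\delta{2\lambda}-\frac{\delta^2}{2\lambda\Lambda}.
\]
Convexity of $1/t$ yields the trapezoid estimate $\ln(\Lambda/\lambda)\le\delta/(2\Lambda)+\delta/(2\lambda)$. Since $2\lambda\Lambda\ge1/2$, both cases give
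\[
 J\ge\ln(\Lambda/\lambda)-2\Delta\delta .
\]

Finally, $\kappa=\Delta^2\le\Delta p$ and $\mass(Y)\ge p/2$. Thus
\[
 \Delta(p+\kappa)+4\kappa\le6\Delta p\le12\Delta\mass(Y),
\]
and~\eqref{eq:combined} becomes
\[
 \mass(Y)+\mass(F)\ge\Phi(\lambda+h')-\Phi(\Lambda+h)+\ln\frac\Lambda\lambda-12\Delta\bigl(\mass(Y)+\delta\bigr).
\]
Add~\eqref{eq:invariant} for $(P,\Lambda)$. Since $\out(P')\ge\out(P)+\mass(Y)+\mass(F)$, the result is
\[
 \out(P')\ge\Phi(\lambda+h')-\ln\lambda-12\Delta\bigl(\out(P')+2-\lambda\bigr).
\]
This is~\eqref{eq:invariant} for $(P',\lambda)$, and Step 1 completes the induction.
\end{proof}

\subsection{The lower bound and completion of the proof}
\label{sec:completion}

The following lower bound is due, up to its additive constant, to Idury and Sch\"affer~\cite{is92}. A proof is included for completeness.

\begin{lemma}[Known lower bound]\label{lem:lower}
For unit capacities on the line, every deterministic algorithm has ratio at least $r=1/(2^{1/m}-1)\ge m/\ln2-1/2$.
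\end{lemma}
\begin{proof}
For $1\le i\le m$, define $x_i=r(2^{i/m}-1)$ and place a garage at $g_i=x_i-1$. Then $g_1=0$, $x_m=r$, and $g_{i+1}=x_i+x_i/r$ for $i<m$. Present $x_1,x_2,\ldots$ in order.

Suppose the algorithm assigns some $x_i$ with $i<m$ to $g_1$, paying $x_i$. Matching $x_j$ to $g_{j+1}$ for all $j\le i$ costs at most $x_i/r$. Finish the input with requests at the garages unused by this matching. The ratio is at least $r$.

Otherwise, only $g_1$ is free when $x_m$ arrives, and the algorithm pays $r$. Matching every $x_j$ to $g_j$ costs $1$, so the ratio is again at least $r$. The estimate for $r$ follows from $1/(e^y-1)\ge1/y-1/2$ for $y>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cases in which the component rule is used throughout were handled after the statement of the theorem. In the remaining case, Lemmas~\ref{lem:spans} and~\ref{lem:gates} show that the preprocessing is well defined and terminates. Lemma~\ref{lem:feasible} shows that every request is assigned within the capacities. By Lemma~\ref{lem:cost},
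\[
 \ALG=\max_td(x_t,y_t)\le\rho\max_t\lambda_t=\rho\OPT .
\]
The preprocessing uses only distances between garages, and each online decision uses only the requests already seen. Lemma~\ref{lem:lower} supplies the lower bound.
\end{proof}

\section{AI methodology}

\subsection*{Activities}

An AI system (Claude) selected the problem, developed the algorithm and proofs, checked them, and wrote this paper.

\subsection*{Details}

The work began with a request to apply the main idea of~\cite{jeang26} to a different open problem. The proofs have not been checked by a human referee or a proof assistant. The attribution to the manuscript~\cite{is92} follows later accounts of it. The proof of Theorem~\ref{thm:main} relies only on standard facts about spanning trees and blocks, and on no result from the cited papers.

\end{document}
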